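# A short proof of the large-time behavior of 3D micropolar flows with possibly vanishing spin viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the energy decay theorem of Brandolese, Braz e Silva, Busuioc, Iftimie and Perusato for restricted Leray solutions of the 3D micropolar equations. All its assertions follow from one inequality, valid for arbitrary $L^2$ data, which bounds the distance to the linear flow by the time integral of the linear energy. The proof needs no formula for the linear semigroup, no enstrophy identity and no iteration on the decay rate. It does not distinguish between positive and vanishing spin viscosity, and it removes the extra hypothesis on the data previously required in the latter case.

## 1. Introduction

This paper concerns the decay of the energy of three-dimensional micropolar flows whose spin viscosity is allowed to be zero. Wiegner's theorem for the Navier–Stokes equations [12] was recently extended to such flows by Brandolese, Braz e Silva, Busuioc, Iftimie and Perusato [2]. Our purpose is to prove their result by a much shorter argument.

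In Eringen's model [7], the velocity $u$, the microrotation $w$ and the pressure $p$ satisfy, for $x\in\mathbb R^3$ and $t>0$,

$$
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla p=(\mu+\chi)\Delta u+2\chi\operatorname{curl}w,\\
\partial_t w+u\cdot\nabla w=\gamma\Delta w+\kappa\nabla\operatorname{div}w+2\chi\operatorname{curl}u-4\chi w,\\
\operatorname{div}u=0.
\end{cases}\tag{1.1}
$$

Here $\mu,\chi>0$ and $\gamma,\kappa\ge0$ are constants, $\gamma$ being the spin viscosity. We write $z=(u,w)$. We denote by $z_L=(u_L,w_L)$ the solution, with the same initial data, of the linear system obtained by deleting $u\cdot\nabla u$, $u\cdot\nabla w$ and $\nabla p$.

As in [2], we consider restricted Leray solutions, which are the limits of solutions of a mollified system (see Definition 2.1). Throughout, $\|\cdot\|$ is the $L^2(\mathbb R^3)$ norm.

**Theorem 1.1.** *Let $\mu,\chi>0$ and $\gamma,\kappa\ge0$. Let $z$ be a restricted Leray solution of (1.1) with data $z_0\in L^2_\sigma(\mathbb R^3)\times L^2(\mathbb R^3)$. There is a constant $C=C(\mu,\chi)$ such that, for all $t\ge0$,*

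$$
\|z(t)-z_L(t)\|\le \frac{Ce^{C\|z_0\|}}{(1+t)^{5/4}}\Big(\|z_0\|+\int_0^t\|z_L(s)\|^2\,ds\Big).\tag{1.2}
$$

*Moreover:*

*i) $\|z(t)\|^2\to0$ as $t\to+\infty$.*

*ii) If $\|u_L(t)\|^2=O(t^{-\Gamma})$ for some $0\le\Gamma\le5/2$, then $\|z(t)\|^2=O(t^{-\Gamma})$.*

*iii) Under the hypothesis of ii),*

$$
\|z(t)-z_L(t)\|^2\lesssim
\begin{cases}
(1+t)^{-1/2}\zeta(t)&\text{if }\Gamma=0,\\
(1+t)^{-1/2-2\Gamma}&\text{if }0<\Gamma<1,\\
(1+t)^{-5/2}(\log(e+t))^2&\text{if }\Gamma=1,\\
(1+t)^{-5/2}&\text{if }1<\Gamma\le5/2,
\end{cases}\tag{1.3}
$$

*where $\zeta(t)\to0$ as $t\to+\infty$.*

Assertions i)–iii) form the main result of [2], namely Theorem 1.2 there. When $\gamma=0$, that theorem also assumes $\int(1+|\xi|)|\widehat z_0|\,d\xi<\infty$ in iii). This condition turns out to be unnecessary. Earlier decay results for $\gamma>0$ can be found in [5, 8, 10], and the planar problem is studied in [3].

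The proof in [2] starts from an explicit formula for the linear semigroup and from bounds on it taken from [3]. An enstrophy identity and a bootstrap transfer the decay of $u_L$ to $w_L$. Fourier splitting is then applied to $z$, and the rate is improved in three rounds. Finally, Fourier splitting is applied again, to $z-z_L$. Three observations allow us to avoid most of this.

1. The linear operator is symmetric and satisfies an elementary lower bound, (3.1) below. This gives all the linear information we need. In particular, the decay of $u_L$ passes to $w_L$ through the ordinary energy identity.
2. We compare $z$ with the part of $z_L$ at frequencies $|\xi|\le1$, since the rest of $z_L$ decays exponentially. This comparison function is smooth whatever $\gamma$ and $z_0$ are, so it is an admissible test function.
3. A single Fourier splitting, performed before any decay of $z$ is known, gives a bound that is linear in $\int_0^t\|z\|^2$, with the integrable coefficient $(1+t)^{-5/4}$. Gronwall's lemma then closes the estimate.

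Several of our tools are due to others. Fourier splitting is Schonbek's method [11], and its application to the difference with the linear flow goes back to Wiegner [12]. The use of the damping of $w$ as a substitute for diffusion is taken from [2], where an integrated form of (3.1) and a version of the relative energy estimate (4.3) appear. For $\gamma>0$, the symbol was estimated as a Hermitian matrix in [10]. Zhang [13] combined Fourier splitting with Gronwall's lemma for the planar Navier–Stokes equations; see also [1]. For those equations, an analogue of (1.2), with the linear energy replaced by a suitably regular majorant, is proved in [4] using the vorticity equation. None of these results is invoked in our proof.

### Notations

The $L^2$ scalar product is $\langle\cdot,\cdot\rangle$, and the Fourier transform is unitary. We denote by $\mathbb P$ the orthogonal projector onto the space $L^2_\sigma$ of divergence-free fields, and set $\Pi(u,w)=(\mathbb Pu,w)$. The Fourier multiplier with symbol $\mathbf 1_{|\xi|\le r}$ is $S_r$, and $\operatorname{div}(v\otimes z)=\sum_j\partial_j(v_jz)$. Except in the Appendix, the constants $c$ and $C$ depend only on $\mu$ and $\chi$. The constants implicit in $\lesssim$ and $O(\cdot)$ may also depend on $z_0$ and $\Gamma$.

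## 2. Mollified and restricted Leray solutions

The linear system reads $\partial_tz_L+Az_L=0$, where

$$
Az=\big(-(\mu+\chi)\Delta u-2\chi\operatorname{curl}w,\;\;-\gamma\Delta w-\kappa\nabla\operatorname{div}w+4\chi w-2\chi\operatorname{curl}u\big).
$$

The operator $A$ commutes with $\Pi$. Its symbol $A(\xi)$ is a Hermitian matrix, because $a\mapsto i\xi\times a$ is Hermitian. We set $Q(z)=\int A(\xi)\widehat z\cdot\overline{\widehat z}\,d\xi$. When $\operatorname{div}u=0$, this is the usual dissipation

$$
Q(z)=\mu\|\nabla u\|^2+\gamma\|\nabla w\|^2+\kappa\|\operatorname{div}w\|^2+\chi\|\operatorname{curl}u-2w\|^2,
$$

where terms with a zero coefficient are omitted.

Fix an even, non-negative $\theta\in C_0^\infty(\mathbb R^3)$ with integral one, and let $\theta_\varepsilon=\varepsilon^{-3}\theta(\cdot/\varepsilon)$. The mollified system for $z_\varepsilon=(u_\varepsilon,w_\varepsilon)$ is

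$$
\partial_tz_\varepsilon+Az_\varepsilon+\Pi\operatorname{div}(v_\varepsilon\otimes z_\varepsilon)=0,\qquad v_\varepsilon=\theta_\varepsilon*u_\varepsilon,\qquad z_\varepsilon(0)=z_0.\tag{2.1}
$$

The following terminology comes from [2, Definition 2.3], which adapts that of [9]. We keep only the properties that will be used, so every solution considered in [2] is covered.

**Definition 2.1.** A *mollified solution* is a weakly continuous map $z_\varepsilon:[0,\infty)\to L^2_\sigma\times L^2$ that solves (2.1) in the sense of distributions and satisfies

$$
\|z_\varepsilon(t)\|^2+2\int_s^tQ(z_\varepsilon)=\|z_\varepsilon(s)\|^2\qquad(0\le s\le t).\tag{2.2}
$$

A *restricted Leray solution* is a limit in $\mathscr D'((0,\infty)\times\mathbb R^3)$ of mollified solutions $z_{\varepsilon_n}$, with $\varepsilon_n\to0$.

The existence of such solutions is a separate statement [2, Propositions 2.1 and 2.4], which plays no role in the proof of Theorem 1.1.

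By (2.2), $z_\varepsilon$ is strongly continuous in $L^2$, and

$$
\|v_\varepsilon(t)\|\le\|z_\varepsilon(t)\|\le\|z_0\|.\tag{2.3}
$$

Since $L^1\subset H^{-2}$, equation (2.1) shows that $z_\varepsilon\in C^1([0,\infty);H^{-3})$, with $\partial_tz_\varepsilon$ bounded uniformly in $t$ and $\varepsilon$. Apply Ascoli's theorem to the functions $t\mapsto\langle z_{\varepsilon_n}(t),\varphi\rangle$, for a countable set of test functions $\varphi$ dense in $L^2$. It follows that a restricted Leray solution has a weakly continuous representative, which we always choose, and that along a subsequence

$$
z_{\varepsilon_n}(t)\rightharpoonup z(t)\quad\text{in }L^2,\ \text{for every }t\ge0.\tag{2.4}
$$

**Remark 2.2.** Equality (2.2) is part of the definition, but it is also automatic. Friedrichs' lemma (see [6, Lemma II.1]) states that, for $v\in W^{1,\infty}$ and $f\in L^2$, the commutator $\theta_\alpha*(v\cdot\nabla f)-v\cdot\nabla(\theta_\alpha*f)$ is bounded in $L^2$ by a constant times $\|\nabla v\|_{L^\infty}\|f\|$, and tends to $0$ in $L^2$ as $\alpha\to0$. Convolving (2.1) with $\theta_\alpha$ and multiplying by $\theta_\alpha*z_\varepsilon$ therefore gives (2.2) for $\theta_\alpha*z_\varepsilon$, up to an error $o(1)$. Fatou's lemma shows that $\int_s^tQ(z_\varepsilon)$ is finite, and dominated convergence yields (2.2).

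## 3. Coercivity and decay for the linear part

For $Z=(a,b)\in\mathbb C^3\times\mathbb C^3$, dropping the non-negative terms containing $\gamma$ and $\kappa$ gives

$$
A(\xi)Z\cdot\overline Z\ge(\mu+\chi)|\xi|^2|a|^2-4\chi|\xi||a||b|+4\chi|b|^2.
$$

The right-hand side is a quadratic form in $(|\xi||a|,|b|)$ with positive trace and determinant $4\mu\chi>0$. Hence there is $c=c(\mu,\chi)>0$ such that

$$
A(\xi)Z\cdot\overline Z\ge c\big(|\xi|^2|a|^2+|b|^2\big)\ge c\min(1,|\xi|^2)\,|Z|^2.\tag{3.1}
$$

As $A(\xi)$ is Hermitian, its exponential satisfies, in operator norm,

$$
|e^{-tA(\xi)}|\le e^{-ct\min(1,|\xi|^2)}.\tag{3.2}
$$

**Lemma 3.1.** *Let $z_L(t)=e^{-tA}z_0$ and $y=S_1z_L$. Then:*

*a) $\|z_L(t)\|\le\|z_0\|$, $\;\|z_L(t)\|\to0$ as $t\to+\infty$, and $\|z_L(t)-y(t)\|\le e^{-ct}\|z_0\|$.*

*b) $\|\nabla y(t)\|_{L^\infty}\le C(1+t)^{-5/4}\|z_L(t/2)\|$.*

*c) If $\|u_L(t)\|^2=O(t^{-\Gamma})$ for some $\Gamma\ge0$, then $\|z_L(t)\|^2\lesssim(1+t)^{-\Gamma}$.*

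*Proof.* Item a) follows from (3.2) and dominated convergence.

For b), use (3.2) between the times $t/2$ and $t$, and then the Cauchy–Schwarz inequality:

$$
\|\nabla y(t)\|_{L^\infty}\le C\int_{|\xi|\le1}|\xi|\,e^{-ct|\xi|^2/2}\,|\widehat z_L(\xi,t/2)|\,d\xi\le C(1+t)^{-5/4}\|z_L(t/2)\|.
$$

For c), the energy identity and (3.1) give, for $t>0$,

$$
\frac{d}{dt}\|z_L\|^2=-2Q(z_L)\le-2c\|w_L\|^2=-2c\|z_L\|^2+2c\|u_L\|^2.
$$

Integrating this inequality on $[t/2,t]$, we find $\|z_L(t)\|^2\le e^{-ct}\|z_0\|^2+\sup_{t/2\le s\le t}\|u_L(s)\|^2$. ∎

## 4. Proof of the main result

We first prove (1.2) for mollified solutions, and then let $\varepsilon\to0$.

**Proposition 4.1.** *Every mollified solution satisfies (1.2), with a constant $C$ independent of $\varepsilon$.*

*Proof.* We write $z$ and $v$ for $z_\varepsilon$ and $v_\varepsilon$, and set

$$
y=S_1z_L,\qquad d=z-y,\qquad \Phi(t)=\|z_0\|+\int_0^t\big(\|z(s)\|^2+\|z_L(s)\|^2\big)\,ds.
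$$

**Step 1. Low frequencies.** The function $S_1z$ belongs to $C^1([0,\infty);L^2)$ and satisfies

$$
\partial_tS_1z+AS_1z=-S_1\Pi\operatorname{div}(v\otimes z).\tag{4.1}
$$

The function $y$ solves the homogeneous equation with the same initial value. Moreover, $e^{-tA}$ and $\Pi$ are contractions, and $|\widehat{v\otimes z}|\le\|z\|^2$ by (2.3). Thus Duhamel's formula gives, for $0<r\le1$,

$$
\|S_rd(t)\|\le\int_0^t\|S_r\operatorname{div}(v\otimes z)\|\,ds\le Cr^{5/2}\Phi(t).\tag{4.2}
$$

**Step 2. Energy of the difference.** The three terms in $\|d\|^2=\|z\|^2-2\langle S_1z,y\rangle+\|y\|^2$ are absolutely continuous in time. By (2.2) and (4.1), and since $y=S_1\Pi y$, we have for almost every $t$

$$
\frac d{dt}\|z\|^2=-2Q(z),\qquad \frac d{dt}\|y\|^2=-2Q(y),\qquad \frac d{dt}\langle S_1z,y\rangle=-2\langle z,Ay\rangle+\langle z,v\cdot\nabla y\rangle.
$$

Now $Q(d)=Q(z)-2\langle z,Ay\rangle+Q(y)$, and $\langle y,v\cdot\nabla y\rangle=0$ because $\operatorname{div}v=0$. Therefore

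$$
\frac12\frac d{dt}\|d\|^2+Q(d)=-\langle d,v\cdot\nabla y\rangle\le\|d\|\,\|z\|\,\|\nabla y\|_{L^\infty}.\tag{4.3}
$$

**Step 3. Fourier splitting.** For $0<r\le1$, inequality (3.1) implies

$$
Q(d)\ge cr^2\big(\|d\|^2-\|S_rd\|^2\big)\ge cr^2\|d\|\big(\|d\|-\|S_rd\|\big).
$$

Let $\tau=t+2/c$, which is comparable to $1+t$, and choose $r\le1$ by $cr^2=2/\tau$. Put $X=\tau^2\|d\|$. Multiplying (4.3) by $\tau^4$, and then using (4.2) and Lemma 3.1 b), we obtain

$$
\begin{aligned}
\frac12\frac d{dt}X^2&\le X\Big(2\tau\|S_rd\|+\tau^2\|z\|\,\|\nabla y\|_{L^\infty}\Big)\\
&\le CX\Big(\tau^{-1/4}\Phi(t)+\tau^{3/4}\|z(t)\|\,\|z_L(t/2)\|\Big).
\end{aligned}
$$

Divide by $(X^2+\eta)^{1/2}$, integrate in time and let $\eta\downarrow0$. Since $\Phi$ is non-decreasing, this yields

$$
X(t)\le X(0)+C\tau^{3/4}\Big(\Phi(t)+\int_0^t\|z(s)\|\,\|z_L(s/2)\|\,ds\Big).
$$

The last integral is at most $\frac12\int_0^t\|z\|^2+\int_0^{t/2}\|z_L\|^2\le\Phi(t)$, and $X(0)\le C\|z_0\|$. Hence $\|d(t)\|\le C\tau^{-5/4}\Phi(t)$. Adding the bound for $\|z_L-y\|$ from Lemma 3.1 a), we arrive at

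$$
\|z(t)-z_L(t)\|\le C(1+t)^{-5/4}\Phi(t).\tag{4.4}
$$

**Step 4. Gronwall's lemma.** Both $\|z\|$ and $\|z_L\|$ are at most $\|z_0\|$, so $\|z\|^2-\|z_L\|^2\le2\|z_0\|\,\|z-z_L\|$. By (4.4),

$$
\Phi'=\|z\|^2+\|z_L\|^2\le2\|z_L\|^2+C\|z_0\|(1+t)^{-5/4}\Phi.
$$

Since $\int_0^\infty(1+t)^{-5/4}dt=4$, Gronwall's lemma gives

$$
\Phi(t)\le e^{4C\|z_0\|}\Big(\|z_0\|+2\int_0^t\|z_L\|^2\Big).
$$

Substituting this into (4.4) proves the proposition. ∎

*Proof of Theorem 1.1.* Estimate (1.2) follows from Proposition 4.1, from (2.4) and from the weak lower semicontinuity of the norm. With $G(t)=1+\int_0^t\|z_L\|^2$, it implies

$$
\|z(t)-z_L(t)\|^2\lesssim(1+t)^{-5/2}G(t)^2.
$$

By Lemma 3.1 a), $\|z_L(t)\|\to0$, so $\zeta(t):=G(t)^2/(1+t)^2\to0$. This proves the case $\Gamma=0$ of iii), and with it i).

If $\Gamma>0$, Lemma 3.1 c) bounds $G(t)$ by a constant times $(1+t)^{1-\Gamma}$, $\log(e+t)$ or $1$, according as $\Gamma<1$, $\Gamma=1$ or $\Gamma>1$. This gives the other cases of iii).

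Finally, for $0\le\Gamma\le5/2$ the right-hand side of (1.3) is $O(t^{-\Gamma})$. So is $\|z_L(t)\|^2$, by Lemma 3.1 c), and ii) follows. ∎

## 5. Further remarks

The proof above did not use the fact that $w_L$ decays faster than $u_L$. That property, derived in [2, Proposition A.2] from an enstrophy identity, is also a consequence of (3.1).

**Corollary 5.1.** *Under the hypothesis of Theorem 1.1 ii), as $t\to+\infty$,*

$$
\|\nabla u_L(t)\|^2+\|w_L(t)\|^2=O(t^{-1-\Gamma}),\qquad \|w(t)\|^2=O\big(t^{-1-\Gamma}+R_\Gamma(t)\big),
$$

*where $R_\Gamma(t)$ is the right-hand side of (1.3).*

*Proof.* Applying the inequality $\lambda e^{-t\lambda}\le1/t$ to the eigenvalues of $A(\xi)$, we get

$$
c\big(\|\nabla u_L(t)\|^2+\|w_L(t)\|^2\big)\le Q(z_L(t))\le t^{-1}\|z_L(t/2)\|^2.
$$

The first claim now follows from Lemma 3.1 c), and the second from (1.3). ∎

In particular, the rates given for $\gamma=0$ in [2, Corollary 5.1] hold without any integrability condition on $\widehat z_0$.

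## Appendix

The other theorem of [2], Theorem 1.1 there, describes the profile of $z_L$. It is not needed above, but the symmetry of $A$ also gives a brief proof of it. In this appendix, constants depend on $\mu,\chi,\gamma$.

**Proposition A.1.** *For $z_0=(u_0,w_0)\in L^2_\sigma\times L^2$ and $t\ge1$,*

$$
\begin{aligned}
\big\|u_L-e^{\mu t\Delta}u_0-\tfrac12\operatorname{curl}e^{\mu t\Delta}w_0\big\|&\le Ct^{-1}\|u_0\|+Ct^{-3/2}\|\mathbb Pw_0\|,\\
\big\|w_L-\tfrac12\operatorname{curl}e^{\mu t\Delta}u_0+\tfrac14\Delta e^{\mu t\Delta}\mathbb Pw_0\big\|&\le Ct^{-3/2}\|u_0\|+Ct^{-2}\|w_0\|.
\end{aligned}
$$

*Proof.* For $\xi\ne0$, the vector $(0,\xi)$ is an eigenvector of $A(\xi)$ with eigenvalue at least $4\chi$. So the gradient part of $w_0$ contributes nothing to $u_L$ and at most $e^{-4\chi t}\|w_0\|$ to $w_L$. We may therefore assume $w_0=\mathbb Pw_0$.

The plane $\xi^\perp\subset\mathbb C^3$ has an orthonormal basis $e_\pm$ with $i\xi\times e_\pm=\sigma e_\pm$, where $\sigma=\pm|\xi|$. On the span of $(e_\pm,0)$ and $(0,e_\pm)$, the symbol $A(\xi)$ acts as

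$$
B=\begin{pmatrix}(\mu+\chi)\sigma^2&-2\chi\sigma\\-2\chi\sigma&4\chi+\gamma\sigma^2\end{pmatrix}.
$$

Index the entries by $j,k\in\{0,1\}$. By Plancherel's theorem, it suffices to show that

$$
\big|(e^{-tB})_{jk}-(\sigma/2)^{j+k}e^{-\mu t\sigma^2}\big|\le Ct^{-1-(j+k)/2}\qquad(t\ge1,\ \sigma\in\mathbb R).\tag{A.1}
$$

The eigenvalues $\lambda_-\le\lambda_+$ of $B$ satisfy

$$
4\chi\le\lambda_+\le\operatorname{tr}B=4\chi+O(\sigma^2),\qquad \lambda_-\lambda_+=4\mu\chi\sigma^2+\gamma(\mu+\chi)\sigma^4.
$$

Thus $\lambda_-=\mu\sigma^2+O(\sigma^4)$ as $\sigma\to0$. Fix $\sigma_0\in(0,1]$ such that $\mu\sigma^2/2\le\lambda_-\le2\chi$ for $|\sigma|\le\sigma_0$.

If $|\sigma|\ge\sigma_0$, both terms on the left of (A.1) decay exponentially in $t$, uniformly in $\sigma$. For the first term, this follows from (3.2).

If $|\sigma|\le\sigma_0$, an eigenvector for $\lambda_-$ is $(1,m)$, with

$$
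m=\frac{2\chi\sigma}{4\chi+\gamma\sigma^2-\lambda_-}=\frac\sigma2\big(1+O(\sigma^2)\big).
$$

Since $B$ is symmetric, $(e^{-tB})_{jk}=e^{-t\lambda_-}m^{j+k}/(1+m^2)+O(e^{-4\chi t})$. The left-hand side of (A.1) is therefore at most

$$
C(\sigma^2+t\sigma^4)\,|\sigma|^{j+k}e^{-\mu t\sigma^2/2}+Ce^{-4\chi t}\le Ct^{-1-(j+k)/2}.\qquad∎
$$
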